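\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pps}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}

\title[A short proof of rigidity for frame flows]{A short proof of rigidity for frame flows with a differentiable dynamical connection}
\author{Claude}
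\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed negatively curved manifold of dimension $n\geq 3$ whose frame flow has a $\mathcal C^1$ dynamical connection. We show that $M$ has constant curvature if $n$ is odd or the frame flow is ergodic. This contains a theorem of Beaufort on Kanai's conjecture, and removes its pinching assumption, its H\"older assumption and its exceptions in dimensions $4$ and $8$. The proof replaces the holonomy theory of the unstable bundle by one integration by parts and a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $M$ be a closed Riemannian manifold of dimension $n\geq3$ and negative sectional curvature. Its frame flow $\Phi_t$ carries an orthonormal frame by parallel transport along the geodesic tangent to its first vector. It is a partially hyperbolic extension of the geodesic flow $\phi_t$ \cite{BP74}. Its flow direction and its stable and unstable bundles span a distribution
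\[
\HH=\R X^{FM}\oplus E_s^{FM}\oplus E_u^{FM},
\]
which is a principal connection on $FM\to SM$, called the \emph{dynamical connection}. A priori it is only H\"older continuous. High regularity of the Anosov splitting of $\phi_t$ is known to be a rigid property \cite{HK90,BFL92}, and Kanai \cite{Kan93} proposed an analogue for $\HH$.

\begin{conj}[Kanai]\label{conj}
If $\HH$ is $\mathcal C^1$, then $M$ is locally symmetric.
\end{conj}

Kanai's work, completed by that of Besson, Courtois and Gallot \cite{BCG95}, gives this conclusion when $n=3$, the curvature is strictly $1/4$-pinched and $\HH$ is $\mathcal C^2$. Higher dimensions were reached by Beaufort \cite[Theorem 1.2]{Bea25}. He assumes that the curvature is $\delta$-pinched with $\delta>1/4$, that $\HH$ is $\mathcal C^{1/\sqrt\delta}$, and that $n$ is odd or $\Phi_t$ is ergodic. He concludes that $M$ is homothetic to a real hyperbolic manifold, unless $n\in\{4,8\}$ and $\HH$ is integrable.

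His proof, the only one we know, constructs stable and unstable holonomies on the unstable bundle $E_u$ of $\phi_t$. It shows that the curvature of $\HH$ is equivariant under them, and then identifies the subgroup of $\GL(E_u)$ which they generate. The pinching and the H\"older exponent are needed for the first two steps.

\subsection{Main result}

We give a proof in which none of these three steps occurs.

\begin{thm}\label{main}
Let $M$ be a closed negatively curved manifold of dimension $n\geq3$ such that $\HH$ is $\mathcal C^1$. If $n$ is odd, or if the frame flow is ergodic, then $M$ is homothetic to a real hyperbolic manifold.
\end{thm}

Since $1/\sqrt\delta\geq1$, this implies every case of \cite[Theorem 1.2]{Bea25}. It also proves Conjecture \ref{conj} in odd dimensions. According to a recent preprint of Zhang and Zhang \cite{ZZ26}, which we do not use, strict $1/4$-pinching implies ergodicity; the conjecture would then hold under that pinching in every dimension $n\geq3$. We do not consider the other isometric extensions studied in \cite{Bea25}.

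\subsection{Strategy of proof}

Put $m=n-1$. As in \cite{Bea25}, we regard the curvature of $\HH$ at a frame as a linear map $F:\so(m)\to\End(E_u)$, and we aim at an invariant conformal structure on $E_u$. By compactness and Schur's argument, such a structure exists as soon as the operators $F(a)$ act irreducibly at one point of a dense orbit.

If $\Phi_t$ is ergodic, then $\tr F(a)^2$ does not depend on the frame, which forces $\tr F(a)^2=-c|a|^2$. An integral formula shows that $c>0$. A reducible family of matrices has no room for a negative definite subspace of dimension $\dim\so(m)$, so $F$ is irreducible. This covers every case except a non-ergodic flow in dimension $7$, where we compute $F$ from its $\SU(3)$ symmetry.

Apart from textbook material, we quote only Theorem \ref{kanai} and, for odd $n$, Theorem \ref{brin}. Both are also inputs of \cite{Bea25}.

Several ideas have earlier sources. The passage through a conformal structure is Kanai's. The map $F$, and the use of Leonard's and Levi's theorems in dimension $7$, come from \cite{Bea25}. Combining a dense orbit with the local closedness of algebraic orbits is a standard device \cite{Zim84,BFL92}. The integral formula is an application of the Chern--Simons transgression \cite{CS74}, in the spirit of Mitsumatsu's formula for surfaces \cite{Mit85,HK90}, and its sign arises as in the Pestov identity \cite{GPSU16}. In a preprint on exponential mixing, Wu \cite[\S1.6.1]{Wu26} excludes smooth flat quotients of the dynamical connection by a curvature identity. We have not compared that identity with ours, and we claim no priority for the non-flatness of $\HH$. What we need here is the sign of $c$.

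\subsection{Organization of the paper}

Section \ref{sec:back} fixes notation and states the quoted results. Section \ref{sec:curv} defines $F$ and proves the integral formula. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\medskip
\noindent\textbf{Conventions and notations.}
The manifold $M$ is smooth, connected and oriented; in the non-orientable case one passes to the orientation cover. Ergodicity refers to the product of the Liouville and Haar measures. The sectional curvature of an orthonormal pair is $\kappa(y,z)=\langle R(y,z)z,y\rangle$. On skew-symmetric endomorphisms we use the inner product $\langle a,b\rangle=-\frac12\tr(ab)$.

\section{Background}\label{sec:back}

\subsection{Geodesic flows in negative curvature}

See \cite{Pat99} for the following facts. Let $X$ be the generator of $\phi_t$ and $\lambda$ the Liouville form, so that $\lambda(X)=1$ and $\iota_Xd\lambda=0$. We orient $SM$ by the invariant volume form $\mu=\lambda\wedge d\lambda^m/m!$. The stable and unstable bundles $E_s,E_u$ are complementary Lagrangian subbundles of $(\ker\lambda,d\lambda)$.

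Let $\N\to SM$ be the bundle with fibres $\N_v=v^\perp$. The vertical and horizontal lifts $y^V,y^H$ of the vectors $y\in\N$ form a second pair of complementary Lagrangian subbundles, and $d\lambda(y^V,z^H)=\langle y,z\rangle$. The orbits of $d\phi_t$ in $\ker\lambda$ are the curves $Y^H+\dot Y^V$, where $Y$ solves the Jacobi equation
\[
\ddot Y+\mathcal RY=0,\qquad \mathcal R=R(\cdot,v)v|_{\N}.
\]
The symmetric endomorphism $\mathcal R$ is negative definite.

\begin{thm}[{\cite[Theorem 1]{Kan93}, \cite{BCG95}}]\label{kanai}
Let $M$ be closed and negatively curved, of dimension at least $3$. If $d\phi_t$ preserves a continuous conformal structure on $E_u$, then $M$ is homothetic to a real hyperbolic manifold.
\end{thm}

No pinching is required here; the statement is also a special case of \cite[Theorem 1.1]{But18}.

\subsection{The frame flow}

We view a point of $FM$ over $v$ as an oriented isometry $p:\R^m\to\N_v$. Projecting the Levi-Civita connection gives a metric connection $\nabla$ on $\N$, and $\Phi_t$ is $\nabla$-parallel transport along the orbits of $\phi_t$. By the Gauss equation, the curvature $\Omega_0$ of $\nabla$ satisfies
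\begin{equation}\label{gauss}
\begin{gathered}
\Omega_0(y^V,z^V)=\langle z,\cdot\rangle y-\langle y,\cdot\rangle z,\qquad
\Omega_0(y^H,z^H)=\operatorname{pr}_{\N}R(y,z)|_{\N},\\
\Omega_0(y^V,z^H)=\Omega_0(X,y^V)=0 .
\end{gathered}
\end{equation}

The distribution $\HH$ is complementary to the fibres of $FM\to SM$ and invariant under $\SO(m)$ and $\Phi_t$. It therefore defines a flow-invariant metric connection
\[
D=\nabla+A
\]
on $\N$, where $A$ is a $1$-form with values in $\so(\N)$, as regular as $\HH$. Since $X^{FM}$ is horizontal for both connections, $A(X)=0$.

\subsection{Reductions of the frame bundle}

\begin{thm}\label{brin}
\textup{(a)} \textup{(\cite{Bri75,Lef23}; see \cite[Proposition 3.2]{CLMS24}.)} There are a closed subgroup $H\subset\SO(m)$ and a smooth $\Phi_t$-invariant principal $H$-subbundle $Q\subset FM$ on which $\Phi_t$ is ergodic, and in particular has a dense orbit.

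\textup{(b)} \textup{(\cite[Theorem 1]{Leo71}.)} For even $m$, the structure group of $TS^m$ does not reduce to a proper closed connected subgroup of $\SO(m)$, except to $\U(3)$ or $\SU(3)$ when $m=6$.
\end{thm}

The distribution $\HH$ is tangent to $Q$. Indeed, $Q$ is itself a compact principal extension of $\phi_t$, and its stable and unstable bundles are contained in those of $FM$ and have the same rank.

Over a fibre $S_xM\cong S^m$, the bundle $\N$ is $TS^m$, and a component of $Q|_{S_xM}$ is a reduction to the identity component $H_0$. So for odd $n$, either $Q=FM$ and $\Phi_t$ is ergodic, or $n=7$ and $H_0$ is $\U(3)$ or $\SU(3)$. This is the argument of Brin and Gromov \cite{BG80}.

\section{The curvature morphism}\label{sec:curv}

From now on $\HH$ is $\mathcal C^1$.

\subsection{Definition and equivariance}

The curvature $\Omega=\Omega_0+d^\nabla A+A\wedge A$ of $D$ is a continuous flow-invariant $2$-form with values in $\so(\N)$. The connection form of $\HH$ is invariant and vanishes on $X^{FM}$, so Cartan's formula gives $\iota_X\Omega=0$. Moreover, $\Omega$ vanishes on $E_s\times E_s$ and on $E_u\times E_u$, because it is bounded and invariant and the flow is isometric on $\so(\N)$.

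For a frame $p$ over $v$ and $a\in\so(m)$, let $\Omega_{p,a}=\langle\Omega_v,pap^{-1}\rangle$. By the above, this scalar $2$-form is determined by the endomorphism $F_p(a)$ of $E_u(v)$ defined by
\[
d\lambda(F_p(a)\xi,\eta)=\Omega_{p,a}(\xi,\eta),\qquad \xi\in E_u(v),\ \eta\in E_s(v).
\]
The linear map $F_p$ depends continuously on $p$. For $g\in\SO(m)$ and $t\in\R$,
\begin{equation}\label{equiv}
F_{pg}(a)=F_p(gag^{-1}),\qquad F_{\Phi_tp}(a)=d\phi_t\circ F_p(a)\circ d\phi_t^{-1}.
\end{equation}

\subsection{An integral formula}

For a $2$-form $\alpha$ with values in a Euclidean bundle, define $\Lambda\alpha$ and $q(\alpha)$ by
\begin{equation}\label{defq}
\lambda\wedge\alpha\wedge\frac{d\lambda^{m-1}}{(m-1)!}=(\Lambda\alpha)\,\mu,\qquad
\lambda\wedge\langle\alpha\wedge\alpha\rangle\wedge\frac{d\lambda^{m-2}}{(m-2)!}=q(\alpha)\,\mu .
\end{equation}
Let $(\xi_i,\eta_i)$ be a symplectic basis of $\ker\lambda$, with $d\lambda(\xi_i,\eta_j)=\delta_{ij}$, and put $\alpha_{ij}=\alpha(\xi_i,\eta_j)$. Expanding the wedge products gives $\Lambda\alpha=\sum_i\alpha_{ii}$ and
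\[
q(\alpha)=\sum_{i,j}\Big(\langle\alpha_{ii},\alpha_{jj}\rangle-\langle\alpha_{ij},\alpha_{ji}\rangle-\langle\alpha(\xi_i,\xi_j),\alpha(\eta_i,\eta_j)\rangle\Big).
\]
Taking $\xi_i\in E_u$ and $\eta_i\in E_s$, we find
\begin{equation}\label{traces}
\Lambda\Omega_{p,a}=\tr F_p(a),\qquad q(\Omega_{p,a})=(\tr F_p(a))^2-\tr\big(F_p(a)^2\big),
\end{equation}
and $q(\Omega)$ is the sum of the $q(\Omega_{p,a})$ over an orthonormal basis of $\so(m)$. Taking instead $\xi_i=e_i^V$ and $\eta_i=e_i^H$, with $(e_i)$ an orthonormal basis of $\N_v$, we find from \eqref{gauss}
\begin{equation}\label{model}
\Lambda\Omega_0=0,\qquad q(\Omega_0)=-\sum_{i\neq j}\kappa(e_i,e_j)>0 .
\end{equation}

Define sections $B,C,S$ of $\Hom(\N,\so(\N))$ by
\[
By=A(y^V),\qquad Cy=A(y^H),\qquad Sy=\Omega_0(X,y^H).
\]
A dot denotes $\nabla_X$.

\begin{pps}\label{integral}
We have
\[
\int_{SM}q(\Omega)\,\mu=\int_{SM}q(\Omega_0)\,\mu+(m-1)\int_{SM}\big(|\dot B|^2-\langle B\mathcal R,B\rangle\big)\,\mu>0 .
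\]
If $m=2$, so that $\Omega$ is a scalar form, then also $\int_{SM}(\Lambda\Omega)\,\mu=0$.
\end{pps}

\begin{proof}
A form $\nu$ of top degree equals $\lambda\wedge\iota_X\nu$. Hence, for a $\mathcal C^1$ form $T$ of degree $2k-1$ with $k\leq m$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int\lambda\wedge dT\wedge d\lambda^{m-k}=\int T\wedge d\lambda^{m-k+1}=\int\lambda\wedge\iota_XT\wedge d\lambda^{m-k+1}.
\end{equation}
If $m=2$, then $\Omega=\Omega_0+dA$. The last assertion follows from \eqref{stokes} with $T=A$, since $A(X)=0$ and $\Lambda\Omega_0=0$.

For the first assertion we use the transgression formula \cite{CS74}
\[
\langle\Omega\wedge\Omega\rangle-\langle\Omega_0\wedge\Omega_0\rangle=dT,\qquad
T=\big\langle A\wedge(\Omega+\Omega_0-\tfrac13A\wedge A)\big\rangle,
\]
valid for any smooth $A$. With \eqref{stokes} it yields
\[
\int\big(q(\Omega)-q(\Omega_0)\big)\,\mu=(m-1)\int\Lambda(\iota_XT)\,\mu .
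\]
Both sides are continuous in $A$ for the $\mathcal C^1$ topology, so this identity holds for our $A$. As $A(X)=0$ and $\iota_X\Omega=0$, we have $\iota_XT=-\langle A\wedge\iota_X\Omega_0\rangle$. In the basis $(e_i^V,e_i^H)$, using $\Omega_0(X,e_i^V)=0$, we get
\[
\Lambda(\iota_XT)=-\langle B,S\rangle .
\]

It remains to express $S$ in terms of $B$. The equation $\iota_X\Omega=0$ reads $\iota_Xd^\nabla A=-\iota_X\Omega_0$. Evaluate it on an orbit $Y^H+\dot Y^V$ of $d\phi_t$. Since $A(X)=0$, we obtain
\[
-SY=\nabla_X(CY+B\dot Y)=(\dot C-B\mathcal R)Y+(C+\dot B)\dot Y .
\]
At a given time, $Y$ and $\dot Y$ are arbitrary. Thus $C=-\dot B$ and $S=B\mathcal R-\dot C$. The flow preserves $\mu$, so we may integrate by parts along $X$:
\[
-\int\langle B,S\rangle\,\mu=\int\big(\langle B,\dot C\rangle-\langle B\mathcal R,B\rangle\big)\,\mu
=\int\big(|\dot B|^2-\langle B\mathcal R,B\rangle\big)\,\mu .
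\]
This proves the formula. The last integrand is nonnegative because $\mathcal R$ is negative definite, and $q(\Omega_0)>0$ by \eqref{model}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preparatory step}

We call $F_p$ \emph{irreducible} if no proper nonzero subspace of $E_u(v)$ is preserved by all the operators $F_p(a)$.

\begin{lem}\label{schur}
Suppose that $F_p$ is irreducible for some frame $p$ over a vector $v$ whose orbit is dense in $SM$. Then $M$ is homothetic to a real hyperbolic manifold.
\end{lem}

\begin{proof}
For $w\in SM$, let $I_w$ be the set of nonzero linear maps $L:E_u(v)\to E_u(w)$ such that, for some frame $p'$ over $w$,
\[
LF_p(a)=F_{p'}(a)L\qquad\text{for all }a\in\so(m).
\]
The kernel of such an $L$ is preserved by the $F_p(a)$, so $L$ is invertible. Since $F$ is continuous and $FM$ is compact, the elements of norm one in $\bigcup_wI_w$ form a compact set. By \eqref{equiv}, we have $d\phi_t\circ I_w=I_{\phi_tw}$. As $I_v$ contains the identity, $I_w$ is nonempty along the orbit of $v$, hence for every $w$ by compactness.

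If $L,L'\in I_w$ correspond to frames $p'$ and $p'g$, then \eqref{equiv} shows that $L^{-1}L'$ belongs to $I_v$, with frame $pg$. In particular $I_v$ is a group. It is compact modulo scalars, so it preserves a conformal class $[h]$ on $E_u(v)$. The class $L_*[h]$ on $E_u(w)$ is then independent of $L\in I_w$. This defines a flow-invariant conformal structure on $E_u$, which is continuous because its graph is compact. Theorem \ref{kanai} applies.
\end{proof}

\subsection{Ergodic case}

\begin{pps}\label{ergodic}
If $\Phi_t$ is ergodic, then $F_p$ is irreducible for every $p$.
\end{pps}

\begin{proof}
By \eqref{equiv}, for each $a$ the quantities
\[
\tau_1(a)=\tr F_p(a),\qquad \tau_2(a)=\tr\big(F_p(a)^2\big)
\]
are continuous $\Phi_t$-invariant functions of $p$. They are therefore independent of $p$, and by \eqref{equiv} again, $\tau_1$ and $\tau_2$ are invariant under $\Ad\SO(m)$.

\smallskip
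\textbf{Step 1:} $\tau_1=0$. If $m\geq3$, there is no nonzero invariant linear form on $\so(m)$. If $m=2$, this follows from \eqref{traces} and the last assertion of Proposition \ref{integral}.

\smallskip
\textbf{Step 2:} $\tau_2$ is negative definite. The map
\[
(v,e_1,e_2,\dots,e_m)\longmapsto(-v,-e_1,e_2,\dots,e_m)
\]
conjugates $\Phi_t$ to $\Phi_{-t}$, so it preserves $\HH$. On $SM$ it changes $\lambda$ into $-\lambda$, which does not affect the definition \eqref{defq} of $q$. Hence $q(\Omega_{p,a})=-\tau_2(a)$ is unchanged when $a$ is conjugated by $\operatorname{diag}(-1,1,\dots,1)$. The quadratic form $\tau_2$ is thus invariant under $\Or(m)$, which acts irreducibly on $\so(m)$ for every $m\geq2$. It follows that $\tau_2(a)=-c|a|^2$ for a constant $c$. Then $q(\Omega)=c\dim\so(m)$, and $c>0$ by Proposition \ref{integral}.

\smallskip
\textbf{Step 3:} irreducibility. Suppose that the $F_p(a)$ preserve a subspace of dimension $k$, with $0<k<m$. In an adapted basis they are block triangular, with diagonal blocks $Z_1(a)$ and $Z_2(a)$. The symmetry of both blocks amounts to
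\[
\binom k2+\binom{m-k}2<\binom m2=\dim\so(m)
\]
linear conditions on $a$, so it holds for some $a\neq0$. For this $a$ we have $\tau_2(a)=\tr Z_1(a)^2+\tr Z_2(a)^2\geq0$, contradicting Step 2.
\end{proof}

\subsection{Odd dimensional case}

By the discussion after Theorem \ref{brin}, only the following situation remains.

\begin{pps}\label{seven}
Suppose that $n=7$ and that $H_0$ is $\U(3)$ or $\SU(3)$. If $p\in Q$ has a dense orbit in $Q$, then $F_p$ is irreducible.
\end{pps}

\begin{proof}
Let $p$ lie over $v$, put $E=E_u(v)$, and let $f:\su(3)\to\End(E)$ be the restriction of $F_p$.

\smallskip
\textbf{Step 1:} $f\neq0$. Otherwise, by \eqref{equiv} and density, $F_{p'}$ vanishes on $\su(3)$ for every $p'\in Q$. A component of $Q|_{S_xM}$ then makes $TS^6$ a Hermitian bundle of rank $3$, on which $D$ is a unitary connection with scalar curvature form. The Chern--Weil formulas for Chern numbers extend to $\mathcal C^1$ connections by approximation, and give $27\int c_3=\int c_1^3$. The right side vanishes because $H^2(S^6)=0$, whereas $\int c_3=\pm\chi(S^6)\neq0$.

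\smallskip
\textbf{Step 2:} $f$ is equivariant. On $\Hom(\su(3),\End E)$, the group $\GL(E)$ acts by conjugation, the group $\SU(3)$ acts through $\Ad$, and the two actions commute. Let $\mathcal O$ be the $\GL(E)$-orbit of $f$. For $g\in\SU(3)$, the frame $pg$ is a limit of frames $\Phi_{t_j}p$. Trivializing $E_u$ near $v$, we see from \eqref{equiv} that $f\circ\Ad_g\in\overline{\mathcal O}$. So $\SU(3)$ acts on $\overline{\mathcal O}$ by homeomorphisms which permute the $\GL(E)$-orbits.

An orbit of a real algebraic action is open in its closure \cite[Theorem 3.1.3]{Zim84}. Thus $\mathcal O$ is the only dense orbit in $\overline{\mathcal O}$, and $\SU(3)$ preserves it. In other words, the Lie group
\[
\{(g,L)\in\SU(3)\times\GL(E):\ f(gag^{-1})=Lf(a)L^{-1}\text{ for all }a\}
\]
projects onto $\SU(3)$. By Levi's theorem this projection has a section at the level of Lie algebras, which integrates since $\SU(3)$ is simply connected. We obtain a representation of $\SU(3)$ on $E$ for which $f$ is equivariant.

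\smallskip
\textbf{Step 3:} irreducibility. This representation is nontrivial, because $f\neq0$ and $\su(3)$ has no nonzero invariant linear form. The only nontrivial real representation of $\SU(3)$ of dimension $6$ is the standard one, so we may take $E=\C^3$. By equivariance under the centre, each $f(a)$ commutes with $e^{2\pi i/3}$, and so is complex linear. Schur's lemma, applied to the complexification $\mathfrak{sl}_3(\C)\to\mathfrak{gl}_3(\C)$ of $f$, gives $f(a)=za$ with $z\in\C^*$.

Let $W$ be a proper nonzero real subspace preserved by the $f(a)$. For each nonzero $\xi\in W$, it contains the real hyperplane $z\,\su(3)\xi=(z\xi)^\perp$, hence equals it. So $W$ and $zW$ are orthogonal subspaces of dimension $5$ in $\R^6$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Phi_t$ is ergodic, let $p$ be a frame with dense orbit in $FM$ and apply Proposition \ref{ergodic}. Otherwise $n$ is odd, so Theorem \ref{brin} provides a frame $p$ to which Proposition \ref{seven} applies. In both cases $F_p$ is irreducible and $p$ lies over a dense orbit of $\phi_t$. Lemma \ref{schur} concludes the proof.
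\end{proof}

\end{document}
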